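\documentclass[11pt, a4paper]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{enonce}{}[section]
\newtheorem{theo}[enonce]{Theorem}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{fact}[enonce]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[enonce]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[enonce]{Remark}
\newtheorem{examples}[enonce]{Examples}

\title{Lorentzian $3$-manifolds without causal conjugate points.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every closed orientable $3$-manifold, the sphere included, carries a Lorentzian metric whose timelike and lightlike geodesics have no conjugate points. Such a metric exists in each connected component of the space of time-orientable Lorentzian metrics. In higher dimension, every closed manifold is a factor of a closed Lorentzian manifold with this property.
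\end{abstract}

\section{Introduction}
The absence of conjugate points is a severe constraint on a closed Riemannian manifold. Its universal cover is diffeomorphic to $\R^n$ by the Cartan--Hadamard theorem, and if it is a torus then it is flat \cite{Hopf,BI}. The second statement has no Lorentzian counterpart: Ch.\,Bavard and P.\,Mounoud \cite{BM1} found metrics without conjugate points in every connected component of the space of Lorentzian metrics of the torus and of the Klein bottle. L.\,Mehidi \cite{Me} gave many other tori, together with a necessary condition on the norm of their Killing field, and Mounoud \cite{Mo} described the conformal classes in which this condition holds. Closed Lorentzian surfaces being aspherical anyway, these works cannot tell what becomes of the first statement. The goal of this article is to show that, for causal geodesics, nothing remains of it in dimension $3$.

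We say that a metric has \emph{no causal conjugate points} if no timelike or lightlike geodesic contains a pair of conjugate points. This is the property that appears in the singularity theorems and in the Lorentzian versions of the Cartan--Hadamard theorem. These versions need further assumptions of completeness or of causality, see \cite{Fl} and \cite[Chapter 11]{BEE}. For closed manifolds, M.\,Guti\'errez, F.\,Palomo and A.\,Romero \cite{GPR} obtained obstructions and classification results in the presence of a timelike conformal vector field. Without additional assumptions, we have:

\begin{theo}\label{main}
Let $M$ be a closed orientable $3$-manifold. Every connected component of the space of time-orientable Lorentzian metrics of $M$ contains a metric without causal conjugate points.
\end{theo}

We know of no earlier closed simply connected example, even for lightlike geodesics alone (a condition that depends only on the conformal class). On the sphere, the construction is explicit and can be made symmetric.

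\begin{cor}\label{cor_sphere}
Every Lorentzian metric of $S^3$ can be deformed into one without causal conjugate points. Moreover $S^3$, $S^2\times S^1$ and the lens spaces carry metrics without causal conjugate points that are invariant under an effective action of the $2$-torus.
\end{cor}

The proof of Theorem \ref{main} starts from an open book with pseudo-Anosov monodromy. The exterior of the binding has a metric whose curvature spreads timelike geodesics apart. To close it up with a solid torus, we must allow curvature of the opposite sign. We confine this curvature to thickened tori that we call \emph{walls}. No timelike geodesic crosses a wall, and a geodesic that meets the focusing curvature ceases to exist before it has had time to refocus.

That incompleteness in a Reeb component can cut a geodesic short of its first conjugate point was discovered in \cite{BM1} and developed in \cite{Me}, and our walls are built from the ribbons of \cite{BM2,Mo}. The metric outside the binding is a Lorentzian version of the singular Sol metric of Cannon and Thurston \cite{CT}, with cone angles smoothed as in \cite{GT}. The general plan of drilling and filling recalls the one used by Gao and Yau \cite{GY} for negative Ricci curvature.

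A simpler argument of the same kind shows that any topology can be embedded in an example of higher dimension.

\begin{theo}\label{theo_prod}
Let $N$ be a closed manifold and let $S_A$ be the suspension of a matrix $A\in \mathrm{SL}_2(\Z)$ of trace greater than $2$. Then $S_A\times N$ carries a Lorentzian metric without causal conjugate points.
\end{theo}

Unlike the theorem of \cite{BM1}, our results say nothing about spacelike geodesics. All our metrics are incomplete. We do not know whether $S^3$ has a Lorentzian metric with no conjugate points of any type, or a complete one without causal conjugate points.

\section{Causal conjugate points}
Manifolds are connected and metrics are smooth, of signature $(-,+,\dots,+)$. We denote the sectional curvature by $\kappa$, with the sign for which de Sitter space has $\kappa=1$. The index form of a causal geodesic segment $\gamma$ is defined, on the fields $X$ orthogonal to $\dot\gamma$ and vanishing at both ends, by
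$$\mathcal I(X)=\int \langle X',X'\rangle-\langle R(X,\dot\gamma)\dot\gamma,X\rangle .$$
A Jacobi field vanishing at both ends is orthogonal to $\dot\gamma$ and satisfies $\mathcal I(X)=0$. When $\gamma$ is timelike with unit speed, $\dot\gamma^\perp$ is Euclidean and the integrand is $|X'|^2+\kappa(X\wedge\dot\gamma)|X|^2$. In this case we put
$$k(s)=\max\big(0,\,-\min_{e\perp\dot\gamma(s)}\kappa(e\wedge\dot\gamma(s))\big).$$

\begin{defi}
A metric is \emph{defocusing} on a set if $\kappa\geq 0$ on all the timelike planes at the points of this set.
\end{defi}

The first lemma is a form of Lyapunov's inequality. In it $a$ and $b$ may be infinite, and $0\cdot\infty=0$.

\begin{lem}\label{lem_lyap}
A unit speed timelike geodesic $\gamma:\,]a,b[\,\to M$ has no conjugate points if
$$\int_a^b k(s)\min(s-a,b-s)\,ds<1 .$$
This integral is unchanged when the metric is multiplied by a positive constant.
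\end{lem}
\begin{proof}
Let $X\neq0$ be a normal field on a compact subinterval, vanishing at its ends. By the Cauchy--Schwarz inequality, $|X(s)|^2\leq\min(s-a,b-s)\int|X'|^2$. Hence $\mathcal I(X)>0$. The last assertion is clear.
\end{proof}

\begin{lem}\label{lem_null}
If no timelike geodesic has conjugate points, then no lightlike geodesic has any.
\end{lem}
\begin{proof}
Let $J\neq0$ be a Jacobi field vanishing twice along a lightlike geodesic $\gamma$. It is orthogonal to $\dot\gamma$ and not everywhere tangent to it. It therefore defines a non zero Jacobi field of the Euclidean bundle $\dot\gamma^\perp/\R\dot\gamma$, to which $\mathcal I$ descends. The usual corner argument (see \cite[Chapter 10]{BEE}) gives, on a slightly longer segment, a field $X$ with $\mathcal I(X)<0$.

Approximate this segment by timelike geodesic segments $\gamma_n$, with converging parallel frames. Let $Y_n$ be the field along $\gamma_n$ with the same components as $X$, and let $Z_n$ be a converging sequence of parallel fields with $\langle Z_n,\dot\gamma_n\rangle=1$. The fields $X_n=Y_n-\langle Y_n,\dot\gamma_n\rangle Z_n$ are orthogonal to $\dot\gamma_n$, vanish at both ends and converge to $X$ in the $C^1$ topology. For $n$ large $\mathcal I(X_n)<0$, so $\gamma_n$ has conjugate points.
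\end{proof}

In dimension $3$, the curvature of the timelike plane with unit normal $n$ is $Q(n)$, where $Q$ is the quadratic form $\frac12\mathrm{scal}\cdot g-\mathrm{Ric}$. This form determines the curvature tensor. A metric for which $Q$ is positive definite is defocusing, and this condition is open for the $C^2$ topology.

\begin{fact}\label{fact_curv}
For the metric $-V(r)^2dt^2+dr^2+w(r)^2d\theta^2$, we have
\begin{equation}\label{eq_Q}
Q(n)=-\frac{V'w'}{Vw}\,n_r^2-\frac{V''}{V}\,n_\theta^2+\frac{w''}{w}\,n_t^2,
\end{equation}
where $(n_t,n_r,n_\theta)$ are the components of $n$ in the obvious orthonormal frame.
\end{fact}
\begin{proof}
The curvature operator is diagonal in this frame. The planes $(t,\theta)$, $(t,r)$ and $(r,\theta)$ have curvatures $-V'w'/Vw$, $-V''/V$ and $-w''/w$.
\end{proof}

\section{Geodesics of Reeb strips}
We fix once and for all a number $\delta\in\,]0,1[$ and a smooth function $F:\R\to\R$ such that $F(\delta-y)=F(y)$ and
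$$F(y)=y\ \text{ for } y\leq0,\qquad F(y)\geq y-y^2/\delta\ \text{ on }[0,\delta],\qquad |F''|\leq\delta^{-2}.$$
To get one, round off the corner of $\min(y,1-y)$ slightly into a function $F_1$, and take $F(y)=\delta F_1(y/\delta)$ with $\delta$ small.

Let $f$ be a smooth function on an open interval $I\supset[-1,\delta+1]$, equal to $F$ on $[-1,\delta+1]$ and negative outside $[0,\delta]$. Consider the two ribbons
$$\big(\R\times(I\cap\{y<\delta\}),\ f\,dx^2+2\,dx\,dy\big),\qquad \big(\R\times(I\cap\{y>0\}),\ f\,d\hat x^2-2\,d\hat x\,dy\big).$$
The change of variable $\hat x=x+2\int_{\delta/2}^y 1/f$ is an isometry between their strips $\{0<y<\delta\}$.

\begin{defi}
We denote by $(W_f,h)$ the surface obtained by gluing the two ribbons with this isometry, and by $K$ its Killing field $\partial_x=\partial_{\hat x}$.
\end{defi}

The function $y$ makes $W_f$ a principal $\R$-bundle over $I$, and $h$ has curvature $f''/2$. Off the lightlike orbits $\{y=0\}$ and $\{y=\delta\}$ of $K$, we have $h=f\,dt^2-dy^2/f$ with $K=\partial_t$. These two orbits belong to different lightlike foliations, so the strip is a Reeb strip. If $v$ is a tangent vector and $C=h(K,v)$, the expressions of $h$ give
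\begin{equation}\label{eq_clairaut}
dy(v)^2=C^2-f\,h(v,v),
\end{equation}
\begin{equation}\label{eq_cross}
dy(v)=C\ \text{ on }\{y=0\},\qquad dy(v)=-C\ \text{ on }\{y=\delta\}.
\end{equation}
As $C$ is constant along geodesics, (\ref{eq_cross}) is what will prevent them from crossing the strip.

\begin{fact}\label{fact_flip}
The field $K$ has opposite time orientations on $\{y<0\}$ and on $\{y>\delta\}$.
\end{fact}
\begin{proof}
On $\{y<0\}$ it lies in the half-cone of the lightlike field $-\partial_y$ of the first ribbon. On $\{y>\delta\}$ it lies in that of the lightlike field $\partial_y$ of the second. On the strip the covector $dy$ is timelike and takes opposite signs on these two fields.
\end{proof}

\begin{prop}\label{prop_strip}
The timelike geodesics of $W_F$ have no conjugate points.
\end{prop}
\begin{proof}
Let $\gamma:\,]a,b[\,\to W_F$ be a unit speed timelike geodesic. We have $\dot y^2=C^2+F(y)$ and $\ddot y=F'(y)/2$. The normal Jacobi equation is $\ddot\jmath=\frac12F''(y)j$, and $\dot y$ is a solution of it. By Sturm's theorem it is enough to find a solution that does not vanish.

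If $\gamma$ stays in the open strip, $\dot y$ is such a solution. If it does not meet the open strip, the curvature vanishes along it. In the remaining case, since $y\mapsto\delta-y$ comes from an isometry swapping the ribbons, we can assume that $y=0$ at time $s=0$. There $K$ is lightlike, so $C\neq0$. Reversing the parameter if necessary, we assume $C>0$.

By (\ref{eq_cross}), $\dot y>0$ whenever $y=0$, so this happens only at $s=0$. For $s\leq0$ we then have $y=Cs+s^2/4$, which forces $a\geq-4C$. For $s>0$ we have $\dot y\geq C$ as long as $y\leq\delta$, so by (\ref{eq_cross}) the value $\delta$ is never reached.

Let $j$ be the solution equal to $s+4C$ on $]a,0]$, where it is positive. The Wronskian $\dot\jmath\,\dot y-j\ddot y$ is constant, equal to $-C$, and $j/\dot y=4$ at $s=0$. Hence, for $s>0$,
$$\frac{j(s)}{\dot y(s)}=4-C\int_0^{y(s)}\frac{dy}{(C^2+F)^{3/2}}\geq 4-C\int_0^{\delta}\frac{dy}{(C^2+y-y^2/\delta)^{3/2}}=4-\frac{4\delta}{4C^2+\delta}>0 .\qedhere$$
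\end{proof}

\begin{rema}
The last bound tends to $0$ with $C$. It is here that we use the equality $|F'(0)|=|F'(\delta)|$, which is Mehidi's condition \cite{Me,Mo}.
\end{rema}

\section{Geodesics of walls}
For a positive function $w$ on $I$, we endow $W_f\times\R$ with the metric $h+w(y)^2d\theta^2$. The flows of $K$ and $\partial_\theta$ define an isometric action of $\R^2$ on it.

\begin{fact}\label{fact_wall}
Let $n$ be a unit spacelike vector of $W_f\times\R$.
\begin{enumerate}
\item Where $w$ is constant, $Q(n)=\frac12f''n_\theta^2$.
\item Where $f<0$ and $f'=\chi w$ for a function $\chi$,
$$Q(n)=\frac{\chi w'}2+\frac{\chi'w}2\,n_\theta^2+\frac{w''}{w}\,\langle n,K\rangle^2 .$$
\end{enumerate}
\end{fact}
\begin{proof}
The first case is that of a product. In the second, apply (\ref{eq_Q}) with $V=\sqrt{-f}$ and $dr=dy/V$. Primes now denoting derivatives in $y$, we get
$$Q(n)=\frac{f'w'}{2w}(n_r^2-n_t^2)+\frac{f''}2\,n_\theta^2-\frac{fw''}{w}\,n_t^2 .$$
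It remains to use $n_r^2-n_t^2=1-n_\theta^2$ and $-fn_t^2=\langle n,K\rangle^2$.
\end{proof}

\begin{defi}\label{def_wall}
Let $f$ and $w$ be smooth functions on $I=\,]-2,\delta+2[$ such that
\begin{itemize}
\item $f=F$ and $w=1$ on $[-1,\delta+2[$,
\item $f'=w$, $w\geq\frac12$, $w'\geq0$ and $|w''|\leq10^{-4}w$ on $]-2,-1]$.
\end{itemize}
A \emph{wall} is a Lorentzian manifold homothetic to the quotient of $W_f\times\R$, for such a pair $(f,w)$, by a lattice of $\R^2$.
\end{defi}

Note that $w\leq1$, that $f>-2$, and that $f\geq-1$ only on $[-1,\delta+1]$. The function $y$ is a proper map from the wall to $I$.

\begin{defi}
A \emph{flat collar} is the product of a torus $\R^2/\Lambda$ and an interval, with a metric $G+d\rho^2$, where $G$ is a Lorentzian quadratic form on $\R^2$. A compact Lorentzian $3$-manifold is \emph{admissible} if each component of its boundary has a flat collar, and if it is defocusing outside finitely many disjoint open sets which are walls.
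\end{defi}

Gluing admissible manifolds along boundary tori that have the same metric gives an admissible manifold.

\begin{prop}\label{prop_adm}
A closed admissible manifold has no causal conjugate points.
\end{prop}
\begin{proof}
By Lemma \ref{lem_null}, it is enough to consider a maximal unit speed timelike geodesic $\gamma:\,]a,b[\,\to M$. We call \emph{visit} a connected component of the set of times at which $\gamma$ is in a given wall. When studying a visit, we rescale the metric so that the wall is isometric to its model. This affects neither conjugate points nor the integrand $k(s)\min(s-a,b-s)\,ds$.

During a visit, $C=\langle K,\dot\gamma\rangle$ and $L=\langle\partial_\theta,\dot\gamma\rangle$ are constant. We put $\mu^2=1+L^2$. By (\ref{eq_clairaut}),
\begin{equation}\label{eq_y}
\dot y^2=C^2+f\,(1+L^2/w^2).
\end{equation}
Moreover $2\ddot y$ is the derivative of the right-hand side with respect to $y$ (this is clear when $\dot y\neq0$ and follows in general by continuity in the initial conditions).

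Assume first that $C^2\leq\mu^2$ for some visit. Then (\ref{eq_y}) gives $f\geq-1$, so $y$ remains in $[-1,\delta+1]$ and $\gamma$ never leaves this part of the wall. It lifts to a geodesic of the product $W_F\times\R$, whose Jacobi fields split. Proposition \ref{prop_strip} shows that it has no conjugate points.

Assume now that $C^2>\mu^2$ for every visit. We will apply Lemma \ref{lem_lyap}. The function $k$ vanishes except when $\gamma$ is in a wall with $0<y<\delta$ or with $-2<y<-1$, the rest of the wall being flat. The orthogonal projections of $\partial_\theta$ and $K$ on $\dot\gamma^\perp$ have squared norms $w^2+L^2$ and $f+C^2$. Thus a unit vector $n\perp\dot\gamma$ satisfies $n_\theta^2\leq\mu^2<C^2$ in the first region and $\langle n,K\rangle^2\leq C^2$ in the second. Fact \ref{fact_wall}, with $\chi=1$, gives
\begin{equation}\label{eq_k}
k\leq\frac{C^2}{2\delta^2}\ \text{ if }0<y<\delta,\qquad k\leq10^{-4}C^2\ \text{ if }-2<y<-1 .
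\end{equation}
We claim that in both regions $\gamma$ is close to one of its ends.

Suppose $0<y(s)<\delta$, and let $]s_-,s_+[$ be the largest interval containing $s$ on which $\gamma$ stays in this region. On it $|\dot y|\geq|C|>0$, so $y$ is monotonic and $s_+-s_-\leq\delta/|C|$. If $s_-$ and $s_+$ were both in $]a,b[$, the geodesic would meet $\{y=0\}$ and $\{y=\delta\}$ with the same sign of $\dot y$, contradicting (\ref{eq_cross}). So $s_-=a$ or $s_+=b$.

Suppose $-2<y(s)<-1$. Reversing the parameter if necessary, assume $\dot y(s)\geq0$. As long as $-2<y<0$ we have $f<0$, $f'=w$ and $w'\geq0$, hence
$$2\ddot y=w+\frac{L^2}{w}-\frac{2fL^2w'}{w^3}\geq\frac{\mu^2}2,\qquad C^2-8\mu^2\leq\dot y^2\leq C^2 .$$
In particular $y$ increases after time $s$. If $C^2\geq16\mu^2$, then $\dot y\geq|C|/\sqrt2$ and $y$ stays negative for a further time at most $2\sqrt2/|C|$. If $C^2<16\mu^2$, this time is at most $4|C|/\mu^2\leq64/|C|$, because $\dot y$ cannot exceed $|C|$. If $\gamma$ has not ended by then, it enters the region $0<y<\delta$, and ends in it by the previous paragraph. Thus $[s,b[$ is contained in a single visit and $b-s\leq65/|C|$.

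Consequently $\{k>0\}=E_a\cup E_b$, where $E_b$ is the set of $s$ such that $k(s)>0$, the interval $[s,b[$ is contained in one visit, and $b-s$ is at most $\delta/|C|$ in the first region and at most $65/|C|$ in the second. The set $E_a$ is defined in the same way at the other end. All the times of $E_b$ belong to the same visit, so they share the same $C$, and (\ref{eq_k}) gives
$$\int_{E_b}k(s)(b-s)\,ds\leq\frac{C^2}{2\delta^2}\cdot\frac{\delta^2}{2C^2}+10^{-4}C^2\cdot\frac{65^2}{2C^2}<\frac12 .$$
The same holds for $E_a$, and Lemma \ref{lem_lyap} applies.
\end{proof}

\section{The pieces}
\subsection{Solid tori}
Let $T=\R^2/\Lambda$. When $T$ acts on a manifold, we identify each $v\in\R^2$ with the vector field that it generates. If $m\in\Lambda$ is primitive, $N_m$ denotes the solid torus with boundary $T$ and meridian $m$. It is endowed with the standard action of $T$, for which $m$ vanishes on the core.

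\begin{lem}\label{lem_layer}
Let $(t,\theta)$ be linear coordinates on $\R^2$ and let $\eta>0$. There exists a $T$-invariant, time-orientable, admissible metric on $T\times[0,1]$ whose boundary metrics are $-dt^2+d\theta^2$ and $-\eta\,dt^2+d\theta^2$. The field $\partial_t$ has opposite time orientations on the two boundary components.
\end{lem}
\begin{proof}
Choose $A_-,A_+>2$ with $A_+=\eta A_-$. Let $f$ be equal to $F$ on $[-2,\delta+2]$, convex on $]-\infty,0]$ and on $[\delta,+\infty[$, and equal to $-A_\pm$ near $\pm\infty$. Take $w=1$. Let $\R^2$ act on $W_f\times\R$ with $\sqrt{A_-}\,\partial_t$ acting as $K$, and divide by $\Lambda$. The part $\{-2<y<\delta+2\}$ is a wall, and its complement is defocusing by Fact \ref{fact_wall}. For $|y|$ large we have flat collars with the required metrics, and we cut there. The last assertion is Fact \ref{fact_flip}.
\end{proof}

\begin{lem}\label{lem_cap}
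Let $G$ be a Lorentzian form on $\R^2$ for which $m$ is spacelike. There exists a $T$-invariant, time-orientable, admissible metric on $N_m$ with boundary metric $G$. Any vector which is timelike for $G$ is timelike on the core, with the opposite time orientation.
\end{lem}
\begin{proof}
Let $w$ be a smooth concave function on $\R$, equal to $1$ on $[-1,+\infty[$, affine with slope $\sigma>0$ on $]-\infty,-2]$, and such that $|w''|\leq\frac12 10^{-4}$. Then $\sigma\leq\frac1210^{-4}$, so $w\geq\frac12$ on $[-3,-1]$ and the zero $y_0$ of $w$ is less than $-3$. Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $]-\infty,-3]$ and to $1$ on $[-2,+\infty[$. Define $f$ on $]y_0,0]$ by $f(0)=0$ and $f'=\chi w$, and on $[0,+\infty[$ as in Lemma \ref{lem_layer}.

On $]-2,\delta+2[$ the pair $(f,w)$ satisfies the conditions of Definition \ref{def_wall}. On $]y_0,-2]$ we have $w''=0$, so $Q(n)\geq0$ by Fact \ref{fact_wall}. The metric is also defocusing for $y\geq\delta+2$, as before.

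For $y\leq-3$ the function $f$ is a constant $-A$. Putting $r=(y-y_0)/\sqrt A$, the metric reads
$$-A\,dt^2+dr^2+A\sigma^2r^2d\theta^2 .$$
If we take $\theta$ modulo $\ell=2\pi/(\sigma\sqrt A)$, it extends to a smooth flat metric across the timelike axis $\{r=0\}$.

Cut this manifold along a level where $y$ is large, and multiply the metric by the constant for which $\ell\partial_\theta$ has squared norm $G(m,m)$ on the boundary. We can then identify $\R^2$ with the span of $K$ and $\partial_\theta$ in such a way that $m=\ell\partial_\theta$ and that the boundary metric is $G$. A generator of $\Lambda/\Z m$ acts near the axis by a non zero translation in $t$ composed with a rotation. The action of $\Lambda/\Z m$ is therefore free and proper, and the quotient is $N_m$.

A vector lying in the same half-cone of $G$ as $K$ reads $\alpha K+\beta\partial_\theta$ with $\alpha>0$. It equals $\alpha K$ on the core, and Fact \ref{fact_flip} concludes.
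\end{proof}

\begin{prop}\label{prop_fill}
Let $G$ be a time-oriented Lorentzian form on $\R^2$, let $m\in\Lambda$ be primitive, and choose an orientation of the core of $N_m$. Then $G$ is the boundary metric of a $T$-invariant, time-oriented, admissible metric on $N_m$ for which the core is timelike and future directed.
\end{prop}
\begin{proof}
Write $G=-dt^2+d\theta^2$, with $\partial_t$ future directed and not proportional to $m$. For $\eta$ small, $m$ is spacelike for $-\eta\,dt^2+d\theta^2$. Glue the manifold given by Lemma \ref{lem_layer} to the solid torus given by Lemma \ref{lem_cap} for this form. The time orientation of $\partial_t$ is reversed twice, so $\partial_t$ is future directed on the core. If we insert one more layer, with $\eta=1$, it is past directed there. One of the two metrics has the required property.
\end{proof}

\subsection{Suspensions}
Let $\Phi$ be a pseudo-Anosov homeomorphism of a compact oriented surface with boundary. Let $\Sigma$ be the closed surface obtained by collapsing each boundary component to a point, and let $P\subset\Sigma$ consist of these points and of the interior singularities. We recall, see \cite{FLP}, that $\Sigma\smallsetminus P$ has an atlas with transition maps $z\mapsto\pm z+c$ in which $\Phi$ reads $(x,y)\mapsto\pm(\lambda x,\lambda^{-1}y)+c$, with $\lambda>1$. Each point of $P$ is a cone point of angle $p\pi$, with $p\geq3$ for the interior singularities and $p\geq1$ for the others.

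\begin{prop}\label{prop_susp}
Let $\pi:M_0\to S^1$ be a fibration of a compact oriented $3$-manifold with boundary, whose monodromy is freely isotopic to a pseudo-Anosov homeomorphism. Then $M_0$ has a defocusing Lorentzian metric, with flat collars along its boundary, such that $d\pi$ is timelike everywhere and translation invariant on each boundary torus.
\end{prop}
\begin{proof}
Let $M^*$ be the quotient of $\R\times(\Sigma\smallsetminus P)$ by $(t+\log\lambda,z)\sim(t,\Phi(z))$. The metric
$$g_0=-dt^2+e^{2t}dx^2+e^{-2t}dy^2$$
is well defined on $M^*$. Its curvature operator is diagonal, and the planes $(t,x)$, $(t,y)$, $(x,y)$ have curvatures $1$, $1$, $-1$. So $Q(n)=n_t^2+n_x^2+n_y^2$ is positive definite. We will modify $g_0$ near each end of $M^*$, in two steps.

We first make it rotationally symmetric. In the model $(\R^3,g_0)$, the axis $\{x=y=0\}$ is a timelike geodesic, along which $e^{-t}\partial_x$ and $e^t\partial_y$ are parallel. Let $(u,z)\in\R\times\R^2$ be the associated Fermi coordinates, and let $(r,\theta)$ be the polar coordinates of $z$. The isometries $(t,x,y)\mapsto(t+s,e^{-s}x,e^sy)$ and $(t,x,y)\mapsto(t,-x,-y)$ read $(u,z)\mapsto(u+s,z)$ and $(u,z)\mapsto(u,-z)$. It follows that, for $r_0$ small, each end of $M^*$ has a neighborhood isometric to the quotient of
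$$\{(u,r,\theta)\in\R\times\,]0,r_0[\,\times\R\}$$
by a lattice $\Lambda\subset(\log\lambda)\Z\times\pi\Z$ of translations in $(u,\theta)$. The elements of $\Lambda$ that preserve $u$ are the multiples of $(0,p\pi)$.

The metric
$$g_1=-\cos^2\!r\,du^2+dr^2+\sinh^2\!r\,d\theta^2$$
is smooth in $(u,z)$, and these are Fermi coordinates for it. By (\ref{eq_Q}), it has the same form $Q$ as $g_0$ along the axis, hence the same curvature tensor. In Fermi coordinates, the $2$-jet of a metric along the axis is determined by the curvature \cite{MM}. Thus the coefficients of $g_0-g_1$ are smooth functions of $z$ vanishing to order $3$ at the origin. Similarly $t-u$ is a smooth even function of $z$ vanishing at the origin.

Let $\psi$ be a smooth nondecreasing function, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,+\infty[$. Put
$$g_\varepsilon=g_1+\psi(r/\varepsilon)(g_0-g_1),\qquad \tau=u+\psi(r/\varepsilon)(t-u).$$
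They coincide with $g_0$ and $t$ for $r\geq2\varepsilon$, and $g_\varepsilon$ and $d\tau$ are invariant under $\Lambda$. On $\{r\leq2\varepsilon\}$, the difference $g_\varepsilon-g_1$ is $O(\varepsilon)$ in the $C^2$ norm of the coordinates $(u,z)$, and $d\tau-du=O(\varepsilon)$. We fix $\varepsilon$ so small that the form $Q$ of $g_\varepsilon$ is positive definite and that $d\tau$ is timelike.

We now change the metric on $\{r\leq\varepsilon\}$, where $g_\varepsilon=g_1$ and $\tau=u$. Let $\sigma=2/p$ if the end comes from an interior singularity, and $\sigma=0$ if it comes from the boundary. In both cases $0\leq\sigma<1$. Define $V$ and $w$ on $]-\infty,\varepsilon]$ by requiring that they agree with $\cos r$ and $\sinh r$ on $[\varepsilon/2,\varepsilon]$ and that
$$V'=-\psi(4r/\varepsilon)\sin r,\qquad w'=\sigma+\psi(4r/\varepsilon)(\cosh r-\sigma).$$
Then $V>0$, $V'\leq0$, $V''\leq0$, $w'\geq0$ and $w''\geq0$. Since $w'\leq\cosh r$, we also have $w(\varepsilon/4)>0$. By (\ref{eq_Q}), the metric $-V^2du^2+dr^2+w^2d\theta^2$ is defocusing wherever $w>0$. For $r\leq\varepsilon/4$, the function $V$ is constant and $w$ is affine with slope $\sigma$.

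If $\sigma=2/p$, we let $r$ decrease until $w$ vanishes. The total angle is then $\sigma p\pi=2\pi$, so the quotient by $\Lambda$ closes up into a smooth solid torus, on which the levels of $u$ are meridian discs. If $\sigma=0$, we stop at $r=0$ and obtain a flat collar.

The result is a compact defocusing manifold $M_1$. The function $\tau$ modulo $\log\lambda$ is a fibration of $M_1$ over the circle, whose differential is timelike and equal to $du$ on the collars. It remains to identify this fibration. The diffeomorphism of $M^*$ given near the ends by $(u,r,\theta)\mapsto(u+t-\tau,r,\theta)$ preserves $r$ and pulls $\tau$ back to $t$. So, outside the tubes $\{r<\varepsilon/4\}$, the fiber of $\tau$ is $\Sigma$ with small discs around $P$ removed, and the monodromy is $\Phi$ up to isotopy. The solid tori that we have added restore the discs around the interior singularities. Hence $\tau$ and $\pi$ have the same fiber and freely isotopic monodromies, and are isomorphic.
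\end{proof}

\section{The results}
\subsection{Three-manifolds}
An open book on a closed oriented $3$-manifold $M$ is a pair $(B,\pi)$ formed by an oriented link $B$ and a fibration $\pi:M\smallsetminus B\to S^1$. Each component of $B$ is required to have a neighborhood $S^1\times D^2$, with coordinates $(\xi,\rho,\varphi)$, on which $\pi=\varphi$. We say that a continuous vector field $X$ is \emph{adapted} to $(B,\pi)$ if it is non zero and positively tangent to $B$ along $B$, and if $d\pi(X)>0$ elsewhere. Adapted fields form a convex set, so they are all homotopic among nowhere vanishing fields.

\begin{theo}[Lutz--Martinet, Giroux \cite{Gi}, Colin--Honda \cite{CH}]\label{theo_book}
Every nowhere vanishing vector field on a closed oriented $3$-manifold is homotopic to a field adapted to an open book whose binding is connected and whose monodromy is freely isotopic to a pseudo-Anosov homeomorphism.
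\end{theo}

This is the conjunction of two statements. By the theorem of Lutz and Martinet (see \cite[Section 4.3]{Ge}), every cooriented plane field is homotopic to a positive contact structure. By \cite{CH}, which refines \cite{Gi}, every such structure is carried by an open book with connected binding and pseudo-Anosov monodromy. Being carried means having a contact form whose Reeb field is adapted.

\begin{proof}[Proof of Theorem \ref{main}]
The space of Lorentzian metrics retracts by deformation onto the space of line fields, each metric being sent to a timelike one. It is therefore enough, given a nowhere vanishing field $X$, to find a metric without causal conjugate points having a timelike field homotopic to $X$. By Theorem \ref{theo_book}, we can assume that $X$ is adapted to an open book $(B,\pi)$ with connected binding and pseudo-Anosov monodromy.

Let $N=S^1\times D^2$ be a standard neighborhood of $B$, with $\rho\in[0,1]$, and let $M_0$ be the closure of its complement. Endow $M_0$ with the metric of Proposition \ref{prop_susp}, time-oriented so that $d\pi$ is positive on future directed vectors. This identifies $\partial M_0$ with a flat torus $T$ on which $\pi$ is affine. The gluing map $\partial N\to T$ sends $\varphi$ to $\pi$. Since $\mathrm{Diff}(S^1)$ retracts onto $\mathrm O(2)$, it is isotopic, through maps with this property, to an affine map. We may thus suppose that it is affine, so that $N=N_m$, where $m$ is the meridian of $B$.

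Proposition \ref{prop_fill} extends the metric to a $T$-invariant admissible metric on $N$ for which $B$ is timelike and future directed. The manifold $M$ is now admissible, and has no causal conjugate points by Proposition \ref{prop_adm}.

Let $Y$ be a future directed timelike field which is $T$-invariant on $N$. It satisfies $d\pi(Y)>0$ on $M_0$. Along $B$ it is invariant under the rotations of $D^2$, so it is tangent to $B$, and positively so. Use the frame $(\partial_\xi,\partial_\rho,\rho^{-1}\partial_\varphi)$ on $N\smallsetminus B$, with $\partial_\xi$ orienting $B$. In it, the continuous, $T$-invariant, nowhere vanishing fields of $N$ that are positively tangent to $B$ correspond to the paths $[0,1]\to\R^3\smallsetminus\{0\}$ starting on the positive part of the first axis. The path of $Y$ ends at a point whose third coordinate is positive. As $\R^3\smallsetminus\{0\}$ is simply connected, it is homotopic with fixed ends to a straight segment, along which the third coordinate is positive for $\rho>0$.

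This homotopy deforms $Y$, without changing it on $M_0$, into a field adapted to $(B,\pi)$. Hence $Y$ is homotopic to $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sphere}]
All the Lorentzian metrics of $S^3$ are time-orientable, which gives the first assertion. Each manifold in the second is a union $N_m\cup N_{m'}$ of two solid tori along $T$. Choose linear coordinates such that $d\theta$ vanishes neither on $m$ nor on $m'$. For $\eta$ small, both vectors are spacelike for $G=-\eta\,dt^2+d\theta^2$. The two metrics given by Lemma \ref{lem_cap} glue into a $T$-invariant admissible metric, and Proposition \ref{prop_adm} applies.
\end{proof}

\subsection{Higher dimension}
Incomplete compact quotients of Sol were first studied by Guediri and Lafontaine \cite{GL}. We use one in which every timelike geodesic is short.

\begin{proof}[Proof of Theorem \ref{theo_prod}]
Let $\lambda>1$ and $\lambda^{-1}$ be the eigenvalues of $A$, and let $(t,\theta)$ be linear coordinates along its eigenlines. The metric
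$$-e^{-2r}dt^2+dr^2+e^{2r}d\theta^2$$
is invariant under the translations in $(t,\theta)$ and under $(t,r,\theta)\mapsto(\lambda t,r+\log\lambda,\lambda^{-1}\theta)$. It thus defines a metric on $S_A$. Along a unit speed timelike geodesic,
$$\ddot r=e^{-2r}\dot t^{\,2}+e^{2r}\dot\theta^2\geq e^{-2r}\dot t^{\,2}\geq1+\dot r^2 .$$
So $\arctan\dot r$ increases with speed at least $1$, and every compact timelike geodesic segment has length less than $\pi$. By (\ref{eq_Q}), a timelike plane with unit normal $n$ has curvature
$$n_r^2-n_\theta^2+n_t^2=2n_r^2-1\geq-1 .$$
Hence $\mathcal I(X)\geq\int|X'|^2-|X|^2$, which is positive for $X\neq0$ by Wirtinger's inequality. The timelike geodesics of $S_A$ have no conjugate points.

Endow $N$ with a Riemannian metric of sectional curvature at most $1$, and $S_A\times N$ with the product metric. If $(\gamma_1,\gamma_2)$ is a compact timelike geodesic segment, then $\gamma_1$ is timelike and $\gamma_2$ is shorter than $\gamma_1$. So $\gamma_2$ has length less than $\pi$, and has no conjugate points by Rauch's theorem. Jacobi fields of a product split, so $(\gamma_1,\gamma_2)$ has none either. We conclude with Lemma \ref{lem_null}.
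\end{proof}

\begin{examples}
\begin{itemize}
\item The $T$-invariant metric of $S^3$ given by Corollary \ref{cor_sphere} is made of two flat solid tori with timelike cores, two walls, and defocusing layers between them.
\item The product of a metric given by Theorem \ref{main} with a Riemannian manifold without conjugate points has no causal conjugate points. In dimension $4$, this applies to $M\times S^1$ for every closed orientable $3$-manifold $M$.
\item Every finitely presented group is the fundamental group of a closed $4$-manifold $N$. By Theorem \ref{theo_prod}, it is a direct factor of the fundamental group of a closed Lorentzian $7$-manifold without causal conjugate points.
\end{itemize}
\end{examples}

\end{document}
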